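\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{esint}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\tQ}{\widetilde{\mathcal Q}}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diver}{div}

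\title{\textbf{Rigidity for entire solutions of the $(n-1)$-Hessian equation with one second derivative bounded above}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth admissible entire solution of $\sigma_{n-1}(D^2u)=1$ in $\R^n$ is a quadratic polynomial as soon as one pure second derivative is bounded above. No convexity or growth condition is assumed. It follows that, for $\gamma>0$, all admissible entire solutions of $\det D^2v+\gamma\sigma_{n-1}(D^2v)=1$ are quadratic. We also prove the Chang--Yuan conjecture for $\sigma_{n-1}$ whenever the directions in which the Hessian blows up do not support an isotropic measure. The proof applies a quantitative Lewy inequality to a constant shift of the inverse Hessian.
\end{abstract}

\section{Introduction}

For a symmetric $n\times n$ matrix $A$, let $\sigma_j(A)$ be the $j$th elementary symmetric function of its eigenvalues, and put
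\[
 \Gamma_k=\{A:\sigma_j(A)>0\text{ for }1\le j\le k\}.
\]
A smooth solution of the $k$-Hessian equation
\begin{equation}\label{eq:k}
 \sigma_k(D^2u)=1\qquad\text{in }\R^n
\end{equation}
is \emph{admissible} if $D^2u\in\Gamma_k$ everywhere. The equation is then elliptic \cite{CNS}.

For $k=n$, all admissible entire solutions are quadratic, by the work of J\"orgens \cite{J}, Calabi \cite{C} and Pogorelov \cite{P}. For $k<n$ this fails in general. Warren \cite{W} found nonpolynomial solutions for $n\ge2k-1$, among them
\begin{equation}\label{eq:warren}
 (x_1^2+x_2^2-1)e^{x_3}+\tfrac14e^{-x_3}\qquad(k=2,\ n=3).
\end{equation}

One way to restore rigidity is to require $u\ge a|x|^2-b$ with $a>0$. This was done by Bao--Chen--Guan--Ji \cite{BCGJ} for convex solutions, by Wang \cite{Wang} for $2k>n$, and by Hu--Jiao \cite{HJ} in general.

Another way is to bound the Hessian from one side. Chang--Yuan \cite{CY} treated almost convex solutions for $k=2$, and they conjectured that semiconvexity, $D^2u\ge-KI$, suffices for every $k$. Shankar--Yuan \cite{SY} proved this for $k=2$. Qiu--Yan--Zhou--Zhu \cite{QYZZ} extended their theorem to $\sigma_k/\sigma_l=1$ with $k-l\le2$. Those equations have interior Hessian estimates \cite{QY}, and they become uniformly elliptic after a Legendre--Lewy transform. Equation \eqref{eq:k} has neither property when $k\ge3$; see \cite{U} for the failure of interior estimates. For $3\le k\le n-1$, Zhou--Zhu \cite{ZZ} recently proved rigidity of convex solutions. In this range we know of no published theorem that covers nonconvex solutions without assuming a growth condition or a bound on the whole Hessian.

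We prove such a theorem for the equation
\begin{equation}\label{eq:main}
 \sigma_{n-1}(D^2u)=1,\qquad D^2u\in\Gamma_{n-1},\qquad\text{in }\R^n.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $u\in C^\infty(\R^n)$ satisfy \eqref{eq:main}. If
\[
 \sup_{\R^n}u_{ee}<\infty
\]
for one unit vector $e$, then $u$ is a quadratic polynomial.
\end{theorem}

A lower bound would not suffice, since \eqref{eq:warren} is convex in $x_1$ and $x_2$. For solutions independent of $x_n$, the statement is the J\"orgens--Calabi--Pogorelov theorem in $\R^{n-1}$. Pogorelov's singular examples in $n-1$ variables show that, for $n\ge4$, the hypothesis gives no interior Hessian estimate.

Adding a variable yields a theorem with no hypothesis beyond admissibility.

\begin{corollary}\label{cor:sum}
Let $n\ge2$ and $\gamma>0$. If $v\in C^\infty(\R^n)$ satisfies
\[
 \det D^2v+\gamma\,\sigma_{n-1}(D^2v)=1,\qquad D^2v\in\Gamma_{n-1},
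\]
then $v$ is a quadratic polynomial.
\end{corollary}

These solutions need not be convex. Convex entire solutions of sum Hessian equations were studied by Ren--Sun \cite{RS}, and the operator $\sigma_3+\sigma_2$ by Mei--Yan \cite{MY}.

Theorem~\ref{thm:main} is deduced from a result on the Chang--Yuan conjecture. If $D^2u\ge-KI$, we call a unit vector $\xi$ a \emph{blow-up direction} of $u$ when
\[
 \inf_{x\in\R^n}\bigl\langle(D^2u(x)+(K+1)I)^{-1}\xi,\xi\bigr\rangle=0.
\]
Equivalently, along some sequence of points, $\xi$ approaches the span of the eigenvectors whose eigenvalues tend to infinity.

\begin{theorem}\label{thm:semi}
Let $n\ge3$, and let $u\in C^\infty(\R^n)$ be a semiconvex solution of \eqref{eq:main}. Then $u$ is a quadratic polynomial, unless there are blow-up directions $\xi_1,\dots,\xi_m$ and numbers $c_i>0$ such that
\begin{equation}\label{eq:isotropic}
 \sum_{i=1}^mc_i\,\xi_i\otimes\xi_i=I.
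\end{equation}
\end{theorem}

We have not been able to exclude \eqref{eq:isotropic}. Thus we do not prove the full conjecture, even for $k=n-1$.

Our starting point is an inequality that goes back to Lewy \cite{L} and Gleason--Wolff \cite{GW}: if the Hessian of a harmonic function is invertible and has exactly one negative eigenvalue, then the logarithm of its absolute determinant is superharmonic. We also use the Legendre--Lewy transform and the weak Harnack inequality as in \cite{CY,SY}, and we follow \cite{QYZZ} in applying Savin's theorem \cite{S} to a rescaled limit. Convex solutions are covered by \cite{CY,ZZ}, so suppose that $D^2u$ has a negative eigenvalue somewhere. The proof then consists of three parts.

\medskip
\noindent\textit{1. A shifted determinant.}
Where $u$ is not convex, $H=(D^2u)^{-1}$ is the Hessian of a local Legendre transform and satisfies $\tr H=\det H<0$. Ellipticity is lost as $|H|\to\infty$. A bound on $|\det H|$ does not prevent this, because other eigenvalues of $H$ may tend to zero. If \eqref{eq:isotropic} fails, however, there is a constant matrix $B$ of negative trace that is positive on all blow-up directions. For small $s>0$, the matrix $H+sB$ keeps the signature and the sign of the trace needed for Lewy's inequality. Its eigenvalues stay away from zero, so its determinant does control $|H|$.

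\medskip
\noindent\textit{2. A supersolution.}
The Legendre transform is not harmonic, and the resulting errors are not small. We show that
\[
 \Phi=|\det H|^\theta+\eps\log|\det(H+sB)|
\]
is nevertheless a strict supersolution of the linearized equation up to a gradient term. The largest errors of the two summands combine into a multiple of $D\Phi$.

\medskip
\noindent\textit{3. The rescaled limit.}
On a sublevel set of $\Phi$, the Legendre--Lewy transform solves a uniformly elliptic equation. This set has density one at infinity, and a sequence of rescalings converges to a quadratic at which the equation is nondegenerate. Savin's theorem then proves Theorem~\ref{thm:semi}. A second transform, of mixed signature, shows that the hypothesis of Theorem~\ref{thm:main} forces semiconvexity.

\medskip
Section~\ref{sec:prelim} contains the tools we quote and a rigidity criterion. Section~\ref{sec:transformed} derives the transformed equation and the quantitative Lewy inequality. The supersolution is constructed in Section~\ref{sec:super}, and the limit is studied in Section~\ref{sec:limit}. The theorems are proved in Section~\ref{sec:proof}.

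\section{Preliminaries}\label{sec:prelim}

From now on $n\ge3$, the function $u$ is a smooth solution of \eqref{eq:main}, and $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $D^2u$. We write $X^+$ for the positive part of a symmetric matrix $X$.

\begin{lemma}\label{lem:spectrum}
We have $\lambda_{n-1}+\lambda_n>0$ and $\lambda_n\le1$. The numbers $\mu_i=1/\lambda_i$, $i<n$, are positive and satisfy
\begin{equation}\label{eq:spectrum}
 \prod_{i<n}\mu_i-\lambda_n\sum_{i<n}\mu_i=1.
\end{equation}
Along any sequence of points, $\lambda_{n-1}\to\infty$ if and only if $\lambda_n\to-\infty$.
\end{lemma}

\begin{proof}
Deleting one entry from a spectrum in $\Gamma_k$ leaves a spectrum in $\Gamma_{k-1}$. Deleting $n-2$ entries gives the first inequality, and hence $\lambda_{n-1}>0$. If $\lambda_n>0$, then $n\lambda_n^{n-1}\le1$. Dividing the equation by $\lambda_1\cdots\lambda_{n-1}$ gives \eqref{eq:spectrum}. The last statement follows from \eqref{eq:spectrum} and the first inequality.
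\end{proof}

\begin{lemma}\label{lem:harnack}
Let $q$ be bounded and locally Lipschitz on $\R^n$, with $\inf q=0$. Suppose that $q$ is a viscosity supersolution of a Pucci minimal operator, or a weak supersolution of a uniformly elliptic operator $\diver(b\,D\,\cdot\,)$ with bounded measurable coefficients. Then $\fint_{B_R}q\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The weak Harnack inequality gives $(\fint_{B_R}q^r)^{1/r}\le C\inf_{B_R}q$, with $r>0$ and $C$ independent of $R$; see \cite[Theorem~4.8]{CC} and \cite[Theorem~8.18]{GT}. The right side tends to zero, and $q$ is bounded.
\end{proof}

\begin{lemma}\label{lem:savin}
Let $F:\Sym(n)\to\R$ be continuous and nondecreasing, with $F(0)=0$. Suppose that $F$ is smooth near $0$ and that $DF(0)$ is positive definite. There are $\eps_*>0$, $\alpha\in(0,1)$ and $C$ such that every viscosity solution of $F(D^2v)=0$ in $B_1$ with $|v|\le\eps_*$ satisfies $\|v\|_{C^{2,\alpha}(B_{1/2})}\le C$.
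\end{lemma}

\begin{proof}
This is a special case of the main theorem of \cite{S}, which requires uniform ellipticity only near the origin.
\end{proof}

The following criterion adapts the last step of \cite{QYZZ} to equations that are not uniformly elliptic.

\begin{lemma}\label{lem:criterion}
Let $w\in C^\infty(\R^n)$ have bounded Hessian, let $\Sigma$ be the closure of the range of $D^2w$, and let $Q\in\Sigma$. Assume the following.
\begin{enumerate}
\item[\rm(a)] There is a smooth function $G$ near $Q$, with $DG(Q)>0$, that vanishes on $\Sigma$ near $Q$.
\item[\rm(b)] If $X\in\Sigma$ satisfies $X\ge Q$ or $X\le Q$, then $X=Q$.
\item[\rm(c)] $\liminf_{R\to\infty}\fint_{B_R}|D^2w-Q|=0$.
\end{enumerate}
Then $D^2w\equiv Q$.
\end{lemma}

\begin{proof}
Choose a closed ball $\mathcal U_0$ centered at $Q$ such that $0<DG\le LI$ on $\mathcal U_0$ and $G=0$ on $\Sigma\cap\mathcal U_0$. Then $G(Y)-G(X)\le L\tr(Y-X)^+$ for $X,Y\in\mathcal U_0$. For a smaller concentric closed ball $\mathcal U$, define
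\[
 \widehat G(X)=\max_{Y\in\mathcal U}\bigl(G(Y)-L\tr(Y-X)^+\bigr)_+
 -\max_{Y\in\mathcal U}\bigl(-G(Y)-L\tr(X-Y)^+\bigr)_+ .
\]
This function is Lipschitz and nondecreasing. It equals $G$ on $\mathcal U$ and vanishes on $\Sigma\cap\mathcal U_0$. By (b) and compactness, $\tr(X-Q)^+$ and $\tr(Q-X)^+$ have positive lower bounds on $\Sigma\setminus\mathcal U_0$. Hence $\widehat G=0$ on all of $\Sigma$ if $\mathcal U$ is small enough.

Take $R_j\to\infty$ as in (c), and set
\[
 v_j(z)=R_j^{-2}\bigl(w(R_jz)-w(0)-R_jDw(0)\cdot z\bigr)-\tfrac12\langle Qz,z\rangle .
\]
These functions are bounded in $C^{1,1}(B_1)$ and vanish to first order at $0$. Their Hessians tend to zero in $L^1(B_1)$, so $v_j\to0$ uniformly on $B_1$. Since $\widehat G(Q+D^2v_j)=0$, Lemma~\ref{lem:savin} gives $[D^2w]_{C^\alpha(B_{R_j/2})}\le CR_j^{-\alpha}$ for large $j$. Therefore $D^2w$ is constant, and the constant is $Q$.
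\end{proof}

\section{The transformed equation}\label{sec:transformed}

In this section we work on the open set
\[
 \Omega=\{x\in\R^n:\lambda_n(x)<0\}.
\]
There $H=(D^2u)^{-1}$ has eigenvalues $0<\mu_1\le\dots\le\mu_{n-1}$ and $\mu_n=-\nu<0$. Put
\[
 P=-\det H>0,\qquad \ell=\log P.
\]
Equation \eqref{eq:main} becomes
\begin{equation}\label{eq:dual}
 \tr H=\det H,\qquad\text{that is,}\qquad \nu=\sum_{i<n}\mu_i+P.
\end{equation}
We use $p=Du(x)$ as local coordinates. Until the end of Section~\ref{sec:super}, derivatives are taken with respect to $p$, except in the expression $D^2u$. The function $\phi=x\cdot p-u$ satisfies $D\phi=x$ and $D^2\phi=H$. We write $T=D^3\phi$ and $T_c=(T_{ijc})_{i,j}$. The linearization of \eqref{eq:dual} is
\[
 \cL=a^{ij}\partial_i\partial_j,\qquad a=I+PH^{-1}.
\]
The matrix $a$ is positive definite because $P<\nu$.

For an invertible symmetric matrix $M$ and a symmetric $3$-tensor $T$, define
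\[
 \cQ_M(T)=\sum_c\tr(M^{-1}T_cM^{-1}T_c).
\]
This expression does not depend on the orthonormal basis.

\begin{lemma}\label{lem:identities}
We have $\cL x=0$ and $\tr T_c=-P\ell_c$. If $M$ is invertible, $M-H$ is constant and $N=M^{-1}$, then
\begin{equation}\label{eq:LV}
 \cL\log|\det M|=-\cQ_M(T)+E-P\langle ND\ell,D\ell\rangle,
\end{equation}
where
\[
 E=P\sum_{c,d}\Bigl[N_{cd}\tr(H^{-1}T_cH^{-1}T_d)-(H^{-1})_{cd}\tr(NT_cNT_d)\Bigr].
\]
Moreover, for $\theta\in(0,1)$ and in an eigenbasis of $H$,
\begin{equation}\label{eq:LP}
 \frac{\cL P^\theta}{\theta P^\theta}
 =-\cQ_H(T)-(1-\theta)\sum_c\frac P{\mu_c}\ell_c^2+\theta|D\ell|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell_c=\tr(H^{-1}T_c)$. Differentiating \eqref{eq:dual} gives $\tr T_c=-P\ell_c$, which is the identity $\cL x_c=a^{ij}T_{ijc}=0$. Differentiating again gives
\[
 \cL H_{cd}=P\bigl[\tr(H^{-1}T_cH^{-1}T_d)-\ell_c\ell_d\bigr].
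\]
Insert this into $\cL\log|\det M|=\sum N_{cd}\cL H_{cd}-\sum a^{cd}\tr(NT_cNT_d)$ to obtain \eqref{eq:LV}. For $M=H$ we have $E=0$, and \eqref{eq:LP} follows from the chain rule.
\end{proof}

The inequality $\cQ\ge0$ in the next lemma is the Lewy--Gleason--Wolff inequality, here for matrices of negative trace. We need to know which components of $T$ it controls, uniformly as the eigenvalues degenerate.

\begin{lemma}\label{lem:lewy}
Let $M=\diag(\mu_1,\dots,\mu_n)$ be any matrix with
\[
 0<\mu_1\le\dots\le\mu_{n-1},\qquad \mu_n=-\nu,\qquad \beta:=-\tr M>0.
\]
Let $T$ be a trace-free symmetric $3$-tensor, and put
\[
 \cQ=\cQ_M(T),\qquad y_c=-T_{nnc}/\nu,\qquad g_c=\tr(M^{-1}T_c),\qquad \cG=\cQ+|y|^2.
\]
Then $\cQ\ge0$, and the following hold with $C=C(n)$.
\begin{enumerate}
\item[\rm(i)] $g\cdot y\ge\frac12|y|^2-C\cQ$ and $|g|^2\le C\cG$.
\item[\rm(ii)] For $c\le i\le j$,
\[
 \min\{\beta,|\mu_j|\}\,\frac{T_{cij}^2}{|\mu_c\mu_i\mu_j|}\le C\cG.
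\]
\item[\rm(iii)] If $c\le i\le j$, $c\le n-2$, $\mu_c\le\nu/8$ and $(i,j)\ne(n-1,n)$, then
\[
 (T_{cij}-y_c\mu_i\delta_{ij})^2\le C\mu_c|\mu_i|\,\cG.
\]
\item[\rm(iv)] For $h\in\R^n$, let $\Xi(h)$ be the symmetric tensor whose only nonzero components, up to permutation, are $\Xi_{n-1,n-1,c}=h_c$. Its trace is $h$. If $\mu_{n-1}\ge c_0\nu$, then, with $C=C(n,c_0)$,
\[
 \cQ_M(T+\Xi(h))\ge\cQ+4\sum_{c<n}\frac{h_cy_c}{\mu_c}-C\rho\,\cG^{1/2}-C\rho^2,
 \qquad \rho^2=\sum_c\frac{h_c^2}{\nu|\mu_c|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $M$, $T$ and $h$ by the same number, we may assume $\nu=1$. Then $\sum_{i<n}\mu_i=1-\beta$. For every symmetric tensor,
\begin{equation}\label{eq:split}
 \cQ_M(T)=2\sum_{c<i<j}\frac{\mu_c+\mu_i+\mu_j}{\mu_c\mu_i\mu_j}T_{cij}^2+\sum_c\cQ_c,
 \qquad
 \cQ_c=\sum_i\eta_i^2+\frac2{\mu_c}\sum_{i\ne c}\mu_i\eta_i^2,
\end{equation}
where, for each fixed $c$, we write $\eta_i=T_{iic}/\mu_i$. Thus $\eta_n=y_c$ and $g_c=\sum_i\eta_i$. The trace condition reads $\sum_{i<n}\mu_i\eta_i=y_c$. We show that each summand in the first formula of \eqref{eq:split} is nonnegative, and identify what it controls.

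\smallskip
\noindent\emph{Distinct indices.}
If $j<n$, the coefficient of $T_{cij}^2$ is at least $2/(\mu_c\mu_i)$. If $j=n$, it equals $2(1-\mu_c-\mu_i)/(\mu_c\mu_i)$. The factor $1-\mu_c-\mu_i$ is at least $\beta$, and it is at least $1/3$ when $i\le n-2$. These are the bounds required in (ii) and (iii).

\smallskip
\noindent\emph{The terms $\cQ_c$ with $c<n$.}
Put $d_c=1$, and $d_i=1+2\mu_i/\mu_c$ for $i\ne c,n$. Let $\varsigma=\sum_{i<n}\mu_i^2/d_i$. The function $t/(\mu_c+2t)$ is increasing and $\sum_{i\ne c,n}\mu_i\le1-\mu_c$, so
\[
 \frac\varsigma{\mu_c}=\mu_c+\sum_{i\ne c,n}\frac{\mu_i^2}{\mu_c+2\mu_i}
 \le\mu_c+\frac{(1-\mu_c)^2}{2-\mu_c}=\frac1{2-\mu_c}.
\]
With $\gamma_i=\mu_i/(d_i\varsigma)>0$, completing the square gives
\[
 \cQ_c=\sum_{i<n}d_i(\eta_i-\gamma_iy_c)^2+\Bigl(\frac1\varsigma-\frac{2-\mu_c}{\mu_c}\Bigr)y_c^2
 \ge\sum_{i<n}(\eta_i-\gamma_iy_c)^2.
\]
Hence $\cQ_c\ge0$ and
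\begin{equation}\label{eq:gc}
 \Bigl|g_c-\Bigl(1+\sum_{i<n}\gamma_i\Bigr)y_c\Bigr|\le C\cQ_c^{1/2}.
\end{equation}
For a tensor with arbitrary trace $h_c=\sum_i\mu_i\eta_i$, we have
\[
 \sum_i\mu_i\eta_i^2=\sum_{i<n}\mu_i(\eta_i-y_c)^2+\beta y_c^2+2h_cy_c,
\]
and therefore
\begin{equation}\label{eq:sos}
 \cQ_c+y_c^2=(\eta_c-2y_c)^2+\sum_{i\ne c,n}\Bigl[\eta_i^2+\frac{2\mu_i}{\mu_c}(\eta_i-y_c)^2\Bigr]
 +\frac{2\beta}{\mu_c}y_c^2+\frac{4h_cy_c}{\mu_c}.
\end{equation}
For $h_c=0$, this identity bounds every $\eta_i^2$, and hence $g_c^2$, by $C(\cQ_c+y_c^2)$. It also bounds $\mu_i(\eta_i-y_c)^2/\mu_c$ and $\beta y_c^2/\mu_c$. This gives the estimates in (ii) and (iii) for all components $T_{iic}$ with $c<n$.

\smallskip
\noindent\emph{The term $\cQ_n$.}
Here $\cQ_n=y_n^2+\sum_{i<n}(1-2\mu_i)\eta_i^2$. Write $\mu=\mu_{n-1}$ and $r=1-\mu$. For $i\le n-2$, put $\pi_i=\mu_i/r$, so that $\sum\pi_i\le1$ and $1-\pi_i\ge\beta$. Define
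\[
 \bar\eta=\sum_{i\le n-2}\pi_i\eta_i,\qquad Z=r\eta_{n-1}+\mu\bar\eta .
\]
Since $y_n=\mu\eta_{n-1}+r\bar\eta$, we have
\[
 \cQ_n=Z^2-(1-2r)\bar\eta^2+\sum_{i\le n-2}(1-2r\pi_i)\eta_i^2.
\]
We claim that
\begin{equation}\label{eq:Qn}
 Z^2+\sum_{i\le n-2}(1-\pi_i)\eta_i^2\le C\cQ_n.
\end{equation}
If $r\le1/2$, this holds with $C=1$, because $\bar\eta^2\le\sum\pi_i\eta_i^2$. If $r>1/2$, all coefficients $1-2\mu_i$ in the first formula for $\cQ_n$ are at least $1-2\mu>0$. The claim then follows from $1-\pi_i\le2(1-2\mu_i)$ and $Z=y_n+(1-2\mu)(\eta_{n-1}-\bar\eta)$.

Next, we have the identities
\begin{equation}\label{eq:ids}
 \eta_{n-1}=y_n+Z-\bar\eta,\qquad
 (1-2r)\bar\eta=\mu Z-ry_n,\qquad
 (1-2\mu)\eta_{n-1}=rZ-\mu y_n.
\end{equation}
The first gives $g_n-2y_n=Z+\sum_{i\le n-2}(1-\pi_i)\eta_i$, which is $O(\cQ_n^{1/2})$. Together with \eqref{eq:gc}, this completes the proof of (i). The first identity and \eqref{eq:Qn} also give $\beta\eta_i^2\le C\cG$ for every $i$, which completes (ii).

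For (iii), it remains to prove $\eta_i^2\le C\cG$ when $i\le n-2$ and $\mu_i\le1/8$. This follows from \eqref{eq:Qn} if $\pi_i\le1/2$. Otherwise $r\le1/4$, and all the other weights are at most $1/2$. The second identity in \eqref{eq:ids} then bounds $\bar\eta$, and hence $\eta_i$.

\smallskip
\noindent\emph{Adding a trace.}
For each $c$, adding $\Xi(h)$ changes only $\eta_{n-1}$, by $h_c/\mu_{n-1}$. The first three terms on the right of \eqref{eq:sos} form the squared length of a vector. This length is at most $\cG^{1/2}$ for $h=0$, and the vector changes by at most $C\rho$. By the third identity in \eqref{eq:ids}, the term $\cQ_n$ changes by at most $C\rho\,\cG^{1/2}+C\rho^2$. This proves (iv).
\end{proof}

\section{The shifted determinant and a supersolution}\label{sec:super}

In this section and the next, we assume that $D^2u\ge-KI$ with $K\ge1$. Put
\[
 \kappa=K+1,\qquad W=(D^2u+\kappa I)^{-1},
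\]
so that $0<W\le I$. We also assume that there are a constant symmetric matrix $B$ and numbers $\Lambda,\delta>0$ such that
\begin{equation}\label{eq:B}
 \tr B=-1,\qquad B+\Lambda W\ge\delta I\quad\text{in }\R^n.
\end{equation}
Fix $P_1>0$ and let $\Omega_1=\{x\in\Omega:P\le P_1\}$. The constants $c$ and $C$ may depend on $n,K,B,\Lambda,\delta$ and $P_1$. We write $C_s$ if they also depend on the small parameter $s$. No constant depends on the point.

On $\Omega_1$ we have
\begin{equation}\label{eq:top}
 \nu\ge1/K,\qquad c\nu\le\mu_{n-1}\le\nu.
\end{equation}
If $P\le\nu/2$, the lower bound for $\mu_{n-1}$ follows from \eqref{eq:dual}. Otherwise $\nu<2P_1$ and $\prod_{i<n}\mu_i=P/\nu>1/2$, so $\mu_{n-1}>1/2$.

Fix a point of $\Omega_1$ and an eigenbasis $e_1,\dots,e_n$ of $H$. Set
\begin{gather*}
 M=H+sB,\qquad J=\diag(1,\dots,1,-1),\\
 m_i=|\mu_i|+s,\qquad \tau_i=|\mu_i|/m_i.
\end{gather*}
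An index $c$ is called \emph{small} if $|\mu_c|\le s^2$. By \eqref{eq:top}, once $s$ is small enough, every small index satisfies $c\le n-2$, $\mu_c\le\nu/8$ and $\tau_c\le s$.

\begin{lemma}\label{lem:shift}
The following hold for all sufficiently small $s$.
\begin{enumerate}
\item[\rm(a)] The matrix $M$ has trace $-(P+s)$. Its eigenvalues are $\tilde\mu_1\le\dots\le\tilde\mu_{n-1}$ and $-\tilde\nu$, where
\[
 \tilde\mu_1\ge cs,\qquad \tilde\mu_{n-1}\ge c\tilde\nu,\qquad |\tilde\nu-\nu|\le Cs.
\]
A unit eigenvector $\tilde e$ for $-\tilde\nu$ satisfies $|\tilde e-e_n|\le Cs/\nu$. Moreover, $\sqrt{M^2}\le C\diag(m_i)$.
\item[\rm(b)] The matrix $\Theta_{ij}=|\mu_i\mu_j|^{1/2}(M^{-1})_{ij}$ satisfies $|\Theta_{ij}|\le C(\tau_i\tau_j)^{1/2}$ and
\[
 |\Theta-\Theta_0|\le C\sqrt s,\qquad \Theta_0=\Theta'\oplus\diag(1,-1).
\]
Here $0\le\Theta'\le CI$, and the rows and columns of $\Theta'$ with small indices vanish.
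\end{enumerate}
\end{lemma}

\begin{proof}
Since $W\le K\diag(|\mu_i|)$, condition \eqref{eq:B} gives $B\ge\delta I-C\diag(|\mu_i|)$. Thus
\[
 c\diag(m_i)\le M\le C\diag(m_i)\qquad\text{on }e_n^\perp.
\]
The eigenvalue bounds follow from the min--max principle, \eqref{eq:top} and $|M-H|\le Cs$. The eigenvalue $-\nu$ is at distance at least $\nu$ from the other eigenvalues of $H$, which gives the bound for $\tilde e$. Finally,
\[
 \sqrt{M^2}=M+2\tilde\nu\,\tilde e\otimes\tilde e\le M+C\nu\,e_n\otimes e_n+Cs^2\nu^{-1}I .
\]
This proves (a).

For (b), put $\widehat M_{ij}=(m_im_j)^{-1/2}M_{ij}$. Its upper $(n-2)\times(n-2)$ block $\widehat M'$ lies between $cI$ and $CI$. By \eqref{eq:top},
\[
 \widehat M=\widehat M'\oplus\diag(1,-1)+O(\sqrt s).
\]
Invert this relation and use $\Theta_{ij}=(\tau_i\tau_j)^{1/2}(\widehat M^{-1})_{ij}$. We have $\tau_{n-1},\tau_n=1+O(s)$, and replacing the rows and columns with small indices by zero costs $O(\sqrt s)$.
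\end{proof}

In particular, $|\det M|\ge cs^{n-1}\nu$. We can therefore choose a constant $C_s$ so that
\begin{equation}\label{eq:V}
 V:=\log|\det M|+C_s\ge\log(K\nu)\ge0\qquad\text{on }\Omega_1.
\end{equation}

We now apply Lemma~\ref{lem:lewy} twice. The trace of $T=D^3\phi$ is $h=-PD\ell$. In the eigenbasis of $H$, write $T=T^\circ+\Xi(h)$. Let $\cQ,y,g,\cG$ be the quantities associated with the pair $(H,T^\circ)$, for which $\beta=P$. The same decomposition in an eigenbasis of $M$ produces quantities $\tQ,\tilde y,\tilde g$. As vectors in $\R^n$,
\begin{equation}\label{eq:vectors}
\begin{aligned}
 y&=-T(e_n,e_n,\cdot)/\nu,&\qquad D\ell&=g+h/\mu_{n-1},\\
 \tilde y&=-T(\tilde e,\tilde e,\cdot)/\tilde\nu,& DV&=\tilde g+h/\tilde\mu_{n-1}.
\end{aligned}
\end{equation}
All components below refer to the eigenbasis of $H$. Define
\[
 \tG=\tQ+|y|^2+|h|^2,\qquad
 \cD=\sum_c\frac P{|\mu_c|}\ell_c^2,\qquad
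 S=\sum_{c,i,j}\frac{T_{cij}^2}{m_cm_im_j}.
\]

\begin{lemma}\label{lem:V}
For all sufficiently small $s$,
\begin{gather}
 sS+|DV|^2\le C\tG,\label{eq:S}\\
 DV\cdot y\ge\tfrac18|y|^2-C(\tQ+|h|^2),\label{eq:DVy}\\
 \cL V\le-\tQ+E+C_s|h|\tG^{1/2}+C_sP|D\ell|^2.\label{eq:LV2}
\end{gather}
\end{lemma}

\begin{proof}
Let $X=\tQ+|\tilde y|^2+|h|^2$. Both $-\tr M$ and the absolute values of the eigenvalues of $M$ are at least $cs$. By Lemma~\ref{lem:lewy}(ii), the squared norm of $T$ with respect to the metric $\sqrt{M^2}$ is thus at most $CX/s$. The trace part contributes at most $C|h|^2/s$ to this bound. Lemma~\ref{lem:shift}(a) now gives $sS\le CX$.

Since $|T|^2\le C\nu^3S$, it follows from \eqref{eq:vectors} that
\[
 |\tilde y-y|^2\le Cs^2\nu^{-4}|T|^2\le CsX.
\]
Hence $X\le C\tG$ for small $s$. Lemma~\ref{lem:lewy}(i) then yields \eqref{eq:S} and
\[
 DV\cdot y\ge\tfrac12|\tilde y|^2-C\tQ-C\sqrt s\,\tG-C|h||y|.
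\]
As $|\tilde y|^2\ge\frac12|y|^2-Cs\tG$, we obtain \eqref{eq:DVy}. Lemma~\ref{lem:lewy}(iv) gives $\cQ_M(T)\ge\tQ-C_s|h|\tG^{1/2}$. Inserting this into \eqref{eq:LV} proves \eqref{eq:LV2}.
\end{proof}

The term $E$ contains the factors $P/\mu_c$, which can be large even when $P$ is small. The next lemma isolates their contribution. We write $\sum'$ for a sum over the small indices, and set
\[
 t_c=\frac{T_{c,n-1,n}}{(\mu_{n-1}\nu)^{1/2}},\qquad
 \cY=\sideset{}{'}\sum_c\frac P{\mu_c}(y_c^2+t_c^2).
\]

\begin{lemma}\label{lem:E}
For all sufficiently small $s$,
\begin{gather}
 |E|+\sum_c\frac P{|\mu_c|}V_c^2\le C_s(\cG+\cD),\label{eq:Ecrude}\\
 E\le4\sideset{}{'}\sum_c\frac P{\mu_c}V_cy_c-\cY+C_sP(\cG+\tG+\cD).\label{eq:Efine}
\end{gather}
\end{lemma}

\begin{proof}
For a symmetric tensor $T$, put
\[
 \widehat T_{cij}=\frac{T_{cij}}{|\mu_c\mu_i\mu_j|^{1/2}},\qquad
 \|T\|_*^2=P\sum_{c\le i\le j}\tau_j\widehat T_{cij}^2 .
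\]
In this notation,
\begin{equation}\label{eq:Enormal}
 E=P\bigl\langle(J\otimes J\otimes\Theta-\Theta\otimes\Theta\otimes J)\widehat T,\widehat T\bigr\rangle,
 \qquad
 \frac{V_c}{|\mu_c|^{1/2}}=\sum_{i,j}\Theta_{ij}\widehat T_{ijc}.
\end{equation}
The numbers $\tau_i$ are nondecreasing in $i$. By Lemma~\ref{lem:shift}(b), the bilinear form associated with $E$ and the linear forms $(P/|\mu_c|)^{1/2}V_c$ are therefore bounded with respect to $\|\cdot\|_*$, with constants independent of $s$.

We have $P\tau_j\le C_s\min\{P,|\mu_j|\}$, so Lemma~\ref{lem:lewy}(ii) gives $\|T^\circ\|_*^2\le C_s\cG$. Also $\|\Xi(h)\|_*^2\le CP^2\cD$ by \eqref{eq:top}. This proves \eqref{eq:Ecrude}.

For \eqref{eq:Efine}, write $T=T^0+T^1$. The only nonzero components of $T^1$, up to permutation, are
\[
 T^1_{cii}=y_c\mu_i,\qquad T^1_{c,n-1,n}=T_{c,n-1,n},
\]
where $c$ is small and $i$ is not. Then $\|T^1\|_*^2\le P|\widehat T^1|^2\le C\cY$. We claim that
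\begin{equation}\label{eq:T0}
 \|T^0\|_*^2\le Cs\cY+C_sP(\cG+\tG+\cD).
\end{equation}
Let $c\le i\le j$. If $c$ is not small, the contribution of $T^0_{cij}$ is at most $C_sPS\le C_sP\tG$. If $c$ is small, then $T^0_{cij}=0$ for $(i,j)=(n-1,n)$, and otherwise
\[
 T^0_{cij}=(T^\circ_{cij}-y_c\mu_i\delta_{ij})+\Xi(h)_{cij}+\mathbf 1_{\{i\text{ small}\}}\,y_c\mu_i\delta_{ij}.
\]
Since $\tau_j/|\mu_j|\le1/s$, the first term contributes at most $C_sP\cG$, by Lemma~\ref{lem:lewy}(iii). The second contributes at most $CP^2\cD$. The third contributes at most $CP\tau_iy_c^2/\mu_c\le Cs\cY$. This proves \eqref{eq:T0}.

It remains to evaluate \eqref{eq:Enormal} with $T^1$ and $\Theta_0$ in place of $T$ and $\Theta$. For small $c$, let $X_c=\mu_c^{1/2}(\widehat T^1_{cij})_{i,j}$. This matrix is block diagonal. It equals $y_cI$ on the indices $i\le n-2$ that are not small, and
\[
 \begin{pmatrix}y_c&t_c\\t_c&-y_c\end{pmatrix}
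\]
on the last two indices. Each nonzero component of $T^1$ has exactly one small index, and $\Theta_0$ vanishes on small indices. With $\vartheta=\tr\Theta'\ge0$, the value obtained for $E$ is therefore
\[
 \sideset{}{'}\sum_c\frac P{\mu_c}\bigl[2\tr(JX_c\Theta_0X_c)-\tr(\Theta_0X_c\Theta_0X_c)\bigr]
 \le\sideset{}{'}\sum_c\frac P{\mu_c}\bigl[(2\vartheta+2)y_c^2-2t_c^2\bigr].
\]
The value obtained for $V_c$ is $\tr(\Theta_0X_c)=(\vartheta+2)y_c$. Restoring $\Theta$ and $T^0$, we find
\[
 E-4\sideset{}{'}\sum_c\frac P{\mu_c}V_cy_c
 \le-2\cY+C\sqrt s\,\cY+C\cY^{1/2}\|T^0\|_*+C\|T^0\|_*^2 .
\]
For small $s$, Young's inequality and \eqref{eq:T0} give \eqref{eq:Efine}.
\end{proof}

We now fix $s$ so that the last three lemmas hold. For a vector $\xi$, put
\[
 |\xi|_+^2=\sum_c\Bigl(1+\frac P{|\mu_c|}\Bigr)\xi_c^2.
\]

\begin{proposition}\label{prop:super}
There is $\theta\in(0,1/2)$ such that, for every sufficiently small $\eps>0$, the function $\Phi=P^\theta+\eps V$ satisfies
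\begin{equation}\label{eq:super}
 \cL\Phi\le-c_\eps S+C_\eps|D\Phi|_+^2\qquad\text{on }\Omega_1,
\end{equation}
with positive constants $c_\eps$ and $C_\eps$.
\end{proposition}

\begin{proof}
We choose first $\theta$, then a threshold $P_*>0$, and then $\eps\le1$. Constants may now depend on $s$. Put $\omega=\theta P^\theta$, so that
\[
 D\Phi=\omega D\ell+\eps DV.
\]
For the pair $(H,T^\circ)$, the quantity $\rho$ in Lemma~\ref{lem:lewy}(iv) satisfies $\rho^2\le KP\cD$. Hence \eqref{eq:LP} gives
\begin{equation}\label{eq:LP2}
\begin{aligned}
 \omega^{-1}\cL P^\theta\le{}&-\cQ+4\sum_{c<n}\frac P{\mu_c}\ell_cy_c-\tfrac12\cD\\
 &+C(P\cD\cG)^{1/2}+CP\cD+(\theta+CP)|D\ell|^2.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Case 1: $P\le P_*$.}
In this case the constants do not depend on $\theta$, $P_*$ or $\eps$. If $P_*$ is small, \eqref{eq:vectors} and Lemma~\ref{lem:lewy}(i) give
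\[
 |D\ell|^2\le C\cG,\qquad |h|^2\le CP^2\cG,\qquad D\ell\cdot y\ge\tfrac18|y|^2-C\cQ.
\]
Together with \eqref{eq:DVy}, these imply
\[
 D\Phi\cdot y\ge\tfrac18(\omega+\eps)|y|^2-C(\omega\cQ+\eps\tQ)-CP^2\cG.
\]
Let $\mathcal Z=\omega\cG+\eps\tG$. Once $\theta$ is fixed, the ratio $P/\omega\le P_*^{1-\theta}/\theta$ can be made as small as we wish by decreasing $P_*$. Young's inequality then gives a constant $c_1>0$ such that
\begin{equation}\label{eq:coercive}
 \omega\cQ+\eps\tQ\ge c_1\mathcal Z-C\eps^{-1}|D\Phi|^2.
\end{equation}

The indices that are not small contribute at most $CP\cG$ to the sum in \eqref{eq:LP2}. From \eqref{eq:LP2}, \eqref{eq:LV2} and \eqref{eq:Efine}, we therefore obtain
\begin{align*}
 \omega^{-1}\cL P^\theta&\le-\cQ+4\sideset{}{'}\sum_c\frac P{\mu_c}\ell_cy_c-\tfrac14\cD+C(\theta+P)\cG,\\
 \cL V&\le-\tQ+4\sideset{}{'}\sum_c\frac P{\mu_c}V_cy_c-\cY+CP(\cG+\tG+\cD).
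\end{align*}
Multiply these inequalities by $\omega$ and $\eps$, respectively, and add them. The two sums combine to
\[
 4\sideset{}{'}\sum_c\frac P{\mu_c}\Phi_cy_c\le\eps\cY+4\eps^{-1}|D\Phi|_+^2.
\]
Using \eqref{eq:coercive}, we arrive at
\[
 \cL\Phi\le-\Bigl(c_1-C\theta-CP-\frac{CP}\omega\Bigr)\mathcal Z
 -\Bigl(\frac14-\frac{CP}\omega\Bigr)\omega\cD+C\eps^{-1}|D\Phi|_+^2.
\]
Choose $\theta$, and then $P_*$, so that the first bracket is at least $c_1/2$ and the second is nonnegative. Since $\mathcal Z\ge\eps\tG\ge c\eps S$, inequality \eqref{eq:super} follows for every $\eps\le1$.

\smallskip
\noindent\emph{Case 2: $P_*\le P\le P_1$.}
Now the constants may depend on $\theta$ and $P_*$, but not on $\eps$. In particular, $c\le\omega\le C$. Lemma~\ref{lem:lewy}(i) and \eqref{eq:vectors} give $\cG\le C(\cQ+|D\ell|^2)$, and Lemma~\ref{lem:lewy}(ii) gives $\sum_{c<n}Py_c^2/\mu_c\le C\cG$. Thus \eqref{eq:LP2}, \eqref{eq:LV2} and \eqref{eq:Ecrude} imply
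\[
 \cL P^\theta\le-c\cG+C|D\ell|_+^2,\qquad
 \cL V\le-\tfrac12\tG+C\cG+C|D\ell|_+^2.
\]
By \eqref{eq:S} and \eqref{eq:Ecrude}, we have $|DV|_+^2\le C(\cG+\tG+|D\ell|_+^2)$. Since $\omega D\ell=D\Phi-\eps DV$, it follows for small $\eps$ that
\[
 |D\ell|_+^2\le C|D\Phi|_+^2+C\eps^2(\cG+\tG).
\]
Consequently,
\[
 \cL\Phi\le-(c-C\eps)\cG-\eps\bigl(\tfrac12-C\eps\bigr)\tG+C|D\Phi|_+^2.
\]
For small $\eps$, this and \eqref{eq:S} prove \eqref{eq:super}.
\end{proof}

\section{The rescaled limit}\label{sec:limit}

We now use the supersolution to show that a single point of nonconvexity determines the behavior of $u$ at infinity.

\begin{proposition}\label{prop:nonconvex}
Let $u$ be a semiconvex solution of \eqref{eq:main} for which \eqref{eq:B} holds. If $u$ is not convex, then $u$ is quadratic.
\end{proposition}

\begin{proof}
Choose $x_0\in\Omega$ and put $P_1=2P(x_0)$. Let $\Phi$ be given by Proposition~\ref{prop:super}, with $\eps$ so small that $\Phi(x_0)<P_1^\theta$. All parameters are now fixed, and constants may depend on them. Set
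\[
 \cO=\{x\in\Omega_1:\Phi<P_1^\theta\}.
\]
By \eqref{eq:V}, we have $P<P_1$ and $\nu\le C$ on $\cO$. Hence $\cO$ is a nonempty open set whose closure lies in $\Omega_1$, and $\Phi=P_1^\theta$ on $\partial\cO$. On $\cO$, the matrix $H$ is bounded and $P/|\mu_c|\le\nu^{n-1}\le C$. In view of \eqref{eq:dual} and \eqref{eq:top}, we have $cI\le a\le CI$ there.

Let $w$ be the Legendre transform of $u+\kappa|x|^2/2$. The map $z=Du(x)+\kappa x$ is a diffeomorphism of $\R^n$, and $D^2w(z)=W(x)$. For the rest of the proof, derivatives and integrals refer to $z$, and we identify $\cO$ with its image.

On $\cO$, the matrix $\partial z/\partial p=I+\kappa H$ is bounded. Its inverse is also bounded, since $\kappa\nu-1\ge1/K$. Because $\cL z=0$, we have
\[
 \cL=b^{ij}\partial_{z_i}\partial_{z_j},\qquad b=(I+\kappa H)\,a\,(I+\kappa H),
\]
and $b$ is uniformly elliptic on $\cO$. The matrix $b$ is a polynomial in the entries of $H$, and $W=H(I+\kappa H)^{-1}$. Therefore
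\[
 |Db|^2+|DW|^2\le C|T|^2\le CS\qquad\text{on }\cO.
\]
It follows from \eqref{eq:super} that $\diver(bD\Phi)\le-c|DW|^2+C|D\Phi|^2$. For a large constant $q$, the function
\[
 \Psi=e^{-q\Phi}-e^{-qP_1^\theta}
\]
is thus positive and bounded on $\cO$, vanishes on $\partial\cO$, and satisfies
\begin{equation}\label{eq:Psi}
 \diver(bD\Psi)\ge c|DW|^2\qquad\text{in }\cO.
\end{equation}
Extend $\Psi$ by zero and $b$ by the identity. Then $\Psi$ is a locally Lipschitz weak subsolution on $\R^n$. With $m=\sup\Psi>0$, Lemma~\ref{lem:harnack} gives
\begin{equation}\label{eq:density}
 \fint_{B_R}(m-\Psi)\longrightarrow0\qquad(R\to\infty).
\end{equation}

Fix $0<t<m$ and put $\chi=(\Psi-m+t)_+/t$. Test \eqref{eq:Psi} with $\eta^2\chi$, where $\eta$ is a standard cutoff for $B_R\subset B_{2R}$. This gives
\[
 \fint_{B_R}\chi|DW|^2\le CtR^{-2},\qquad \fint_{B_R}|D\chi|^2\le CR^{-2}.
\]
Let $\zeta=\min\{1,2\chi\}$. By \eqref{eq:density}, the set $\{\zeta<1\}\cap B_R$ has measure $o(R^n)$. Since $W$ is bounded, the Cauchy--Schwarz inequality yields
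\[
 R\fint_{B_R}|D(\zeta W)|\le C\sqrt t+o(1).
\]
Apply Poincar\'e's inequality to $\zeta W$, let $R\to\infty$, and then let $t\to0$. We find that the mean oscillation of $W$ on $B_R$ tends to zero. Hence there are a matrix $Q$ and radii $R_j\to\infty$ such that
\[
 \fint_{B_{R_j}}|W-Q|\longrightarrow0.
\]
By \eqref{eq:density}, $Q$ is a limit of values of $W$ at points of $\cO$. It remains to verify conditions (a) and (b) of Lemma~\ref{lem:criterion}.

On $\cO$ we have $I-\kappa W=(I+\kappa H)^{-1}$, so $I-\kappa Q$ is invertible. For $X$ near $Q$, define
\[
 G(X)=\tr H_X-\det H_X,\qquad H_X=X(I-\kappa X)^{-1}.
\]
By \eqref{eq:dual}, this function vanishes on $\Sigma$ near $Q$. Its derivative at $W$ is $b$, so $DG(Q)>0$. This proves (a).

For $X\in\Sigma$, write its eigenvalues as $1/(\lambda_i(X)+\kappa)$, where
\[
 \infty\ge\lambda_1(X)\ge\dots\ge\lambda_n(X)\ge-K,
\]
and put $\mu_i(X)=1/\lambda_i(X)$ for $i<n$. We have $\lambda_n(Q)<0$. Suppose that $X\ge Q$ or $X\le Q$. In either case, the inequality $\lambda_{n-1}\ge-\lambda_n$ shows that $\lambda_{n-1}(X)>0$. Thus \eqref{eq:spectrum} passes to the limit for both $X$ and $Q$.

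If $X\ge Q$, each of the numbers $\mu_1,\dots,\mu_{n-1},-\lambda_n$ is at least as large for $X$ as for $Q$. If $X\le Q$, each is at most as large. Since $-\lambda_n(Q)>0$ and $\sum_{i<n}\mu_i(Q)>0$, identity \eqref{eq:spectrum} forces equality throughout. Hence $\tr X=\tr Q$, and $X=Q$. This proves (b).

By Lemma~\ref{lem:criterion}, $W$ is constant, and so is $D^2u$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Convex entire solutions of $\sigma_k(D^2u)=1$ are quadratic, by \cite{CY} for $k=2$ and by \cite[Theorem~1.1]{ZZ} for $3\le k\le n-1$. By Proposition~\ref{prop:nonconvex}, it therefore suffices to establish \eqref{eq:B} when \eqref{eq:isotropic} fails. We may assume $K\ge1$.

The set $\mathcal S$ of blow-up directions is compact, and $I/n$ does not belong to the convex hull of $\{\xi\otimes\xi:\xi\in\mathcal S\}$. By separation, there are a symmetric matrix $B_0$ and a number $r$ such that
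\[
 \langle B_0\xi,\xi\rangle>r>\frac{\tr B_0}n\qquad\text{for all }\xi\in\mathcal S.
\]
A positive multiple $B$ of $B_0-rI$ has trace $-1$ and is positive on $\mathcal S$.

If \eqref{eq:B} failed for all $\Lambda$ and $\delta$, there would be points $x_j$ and unit vectors $\xi_j$ with
\[
 \langle(B+jW(x_j))\xi_j,\xi_j\rangle\le1/j.
\]
A limit point $\xi$ of this sequence would belong to $\mathcal S$ and satisfy $\langle B\xi,\xi\rangle\le0$. This is a contradiction.
\end{proof}

To apply this theorem, we show that an upper bound in one direction implies a lower bound in all directions.

\begin{lemma}\label{lem:semiconvex}
If a smooth solution of \eqref{eq:main} satisfies $u_{nn}\le K$ in $\R^n$ for some $K\ge0$, then it is semiconvex.
\end{lemma}

\begin{proof}
Let $\kappa=K+1$ and $J=\diag(1,\dots,1,-1)$ in the fixed coordinates. Put
\[
 v=u+\frac\kappa2\langle Jx,x\rangle .
\]
For a unit vector $\xi\perp e_n$, Lemma~\ref{lem:spectrum} gives $u_{\xi\xi}+u_{nn}>0$. Hence $v_{\xi\xi}\ge1$ and $v_{nn}\le-1$, that is,
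\begin{equation}\label{eq:monotone}
 \tfrac12(JD^2v+D^2v\,J)\ge I.
\end{equation}
The map $JDv$ is therefore strongly monotone, and $z=Dv(x)$ is a diffeomorphism of $\R^n$. The function $w(z)=x\cdot z-v(x)$ is smooth on $\R^n$. Its Hessian
\[
 W=D^2w=(D^2u+\kappa J)^{-1}
\]
has $n-1$ positive eigenvalues and one negative eigenvalue. Multiplying \eqref{eq:monotone} on both sides by $W$ gives
\[
 U:=\tfrac12(JW+WJ)\ge W^2.
\]
In particular, $W$ is bounded and $|W|^2\le\tr U$, where $|\cdot|$ is the Hilbert--Schmidt norm.

Suppose that $u$ is not semiconvex. By Lemma~\ref{lem:spectrum}, $W\to0$ along any sequence on which $\lambda_n\to-\infty$. We shall apply Lemma~\ref{lem:criterion} with $Q=0$.

Where $W$ is small, $D^2u$ is invertible and $G(W)=0$, with
\[
 G(X)=\tr H_X-\det H_X,\qquad H_X=X(I-\kappa JX)^{-1}.
\]
Since $DG(0)=I$, condition (a) holds.

For (b), let $W(z_j)\to X$. If $X\ge0$, the negative eigenvalue of $W(z_j)$ tends to zero, so $\lambda_n\to-\infty$. If $X\le0$, its positive eigenvalues tend to zero, so $\lambda_{n-1}\to\infty$. In both cases Lemma~\ref{lem:spectrum} gives $X=0$.

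For (c), let $\cL_0=G^{ij}(W)\partial_{z_i}\partial_{z_j}$. Where $W$ is small, we have $\frac12I\le(G^{ij})\le2I$ and $|\cL_0W|\le C|D^3w|^2$. The entries of $U$ are $w_{ij}$ for $i,j<n$, and $-w_{nn}$. Among any three indices, either two are less than $n$ or two are equal to $n$. Hence $|DU|^2\ge\frac13|D^3w|^2$, and the function $q=\tr U-L|U|^2$ satisfies
\[
 \cL_0q\le\bigl(C+CL|U|-L/3\bigr)|D^3w|^2.
\]
Choose $L$ large and then $\eps_0>0$ small. On $\{\tr U\le\eps_0\}$ we then have
\[
 \cL_0q\le0,\qquad \tfrac12\tr U\le q\le\tr U.
\]
Define $\bar q=\min\{q,\eps_0/4\}$ on this set and $\bar q=\eps_0/4$ elsewhere. This is a locally Lipschitz viscosity supersolution of a Pucci minimal operator on $\R^n$, with infimum zero. By Lemma~\ref{lem:harnack}, its averages on $B_R$ tend to zero. Since $|W|^2\le C\bar q$, condition (c) follows.

Lemma~\ref{lem:criterion} now gives $W\equiv0$, which is impossible because $W$ is invertible.
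\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a rotation, Lemma~\ref{lem:semiconvex} shows that $D^2u\ge-KI$ for some $K\ge1$. Let $\kappa=K+1$. For every unit vector $\xi$, the Cauchy--Schwarz inequality gives
\[
 (\xi\cdot e)^2\le\bigl\langle(D^2u+\kappa I)^{-1}\xi,\xi\bigr\rangle\,(u_{ee}+\kappa).
\]
Since $u_{ee}$ is bounded above, all blow-up directions are orthogonal to $e$. Thus \eqref{eq:isotropic} is impossible, and $u$ is quadratic by Theorem~\ref{thm:semi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Put $u(x,t)=v(x)+\gamma t^2/2$ on $\R^{n+1}$. Then
\[
 \sigma_j(D^2u)=\sigma_j(D^2v)+\gamma\sigma_{j-1}(D^2v).
\]
This is positive for $1\le j<n$ and equals $1$ for $j=n$. Hence $u$ satisfies \eqref{eq:main} in dimension $n+1$. Since $u_{tt}=\gamma$, Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
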